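\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sF}{\mathscr F}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\Cp}{\operatorname{cap}}

\title{The SIR model in a moving population: sharp thresholds, speed and surviving particles}
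\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an SIR epidemic carried by independent random walks on $\Z^d$, $d\ge2$, with density $\mu$ and recovery rate $\nu$. Dauvergne and Sly proved that it can survive if $\nu$ is small enough in terms of $\mu$. We locate the transition to first order at both ends of the density range. As $\mu\to0$ it occurs where an explicit reproduction number equals one, and above it the infection spreads at the Fisher--KPP speed. As $\mu\to\infty$ it is governed by bond percolation. In the plane the critical recovery rates are asymptotic to $2\pi\mu/\log(1/\mu)$ and $\mu/(4\log2)$ respectively. We also show that for all $\mu$ and $\nu$, almost surely, a positive density of particles in any linearly growing ball is susceptible. This confirms the herd immunity part of a conjecture of Dauvergne and Sly.
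\end{abstract}

\section{Introduction}

Place an independent Poisson number of susceptible particles, with mean $\mu$, at each site of $\Z^d$, $d\ge2$, and add one infected particle at the origin. The particles move as independent simple random walks with total jump rate $1$. A susceptible particle is infected as soon as it shares a site with an infected one. Each infected particle recovers, and is removed, at rate $\nu>0$. We write $\mathbf S_t$ and $\mathbf I_t$ for the susceptible and infected particles at time $t$. The infection \textbf{survives} if $\mathbf I_t\ne\emptyset$ for all $t$, and $\P(d,\mu,\nu)$ is the probability of this event.

This is the \textbf{SIR} model of Dauvergne and Sly \cite{DS}. It is not known to be monotone in either parameter, so there are two natural thresholds:
$$
\nu^-=\inf\{\nu:\P(d,\mu,\nu)=0\},\qquad \nu^+=\sup\{\nu:\P(d,\mu,\nu)>0\}.
$$
Theorem 1.1 of \cite{DS} and its proof give $0<\nu^-\le\nu^+\le8\mu$, and show that $\P(d,\mu,\nu)\to1$ as $\nu\to0$ with $\mu$ fixed. No explicit lower bound on $\nu^-$ is given there.

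Our first theorem finds the survival probability in two limits. Let $\pi_t(x)$ be the probability that a walk from $0$ is at $x$ at time $t$, and set
$$
G_\nu=\int_0^\infty e^{-\nu t}\pi_{2t}(0)\,dt,\qquad R_0=\frac{\mu}{\nu G_\nu},\qquad p=1-e^{-\mu/(2d\nu)}.
$$
The number $R_0$ is the mean number of particles that the first particle meets before it recovers. Let $p_c$ and $\theta(\cdot)$ be the critical point and the percolation probability of bond percolation on $\Z^d$.

\begin{theorem}\label{T:threshold}
Let $d\ge2$.
\begin{enumerate}
\item (Low recovery rate) If $R_0\le1$ then $\P(d,\mu,\nu)=0$. Moreover,
$$
\lim_{\nu\to0}\ \sup_{\mu>0}\ \big|\P(d,\mu,\nu)-(1-1/R_0)_+\big|=0 .
$$
\item (High density) Fix $\ep>0$. For all large $\mu$ we have $\P(d,\mu,\nu)=0$ whenever $p\le p_c-\ep$. Moreover,
$$
\lim_{\mu\to\infty}\ \sup_{\nu:\,p\ge p_c+\ep}\ \big|\P(d,\mu,\nu)-\theta(p)\big|=0 .
$$
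\end{enumerate}
\end{theorem}

The survival statement of \cite{DS} is the case of part 1 in which $\mu$ is fixed. Part 2 includes the fact that $\P(d,\mu,\nu)\to1$ as $\mu\to\infty$ with $\nu$ fixed, which is asserted in \cite{DS} without proof.

For $d\ge3$, let $\gamma_d$ be the probability that a simple random walk never returns to its starting point. As $\nu\to0$,
\begin{equation}\label{E:G}
G_\nu\sim\frac{\log(1/\nu)}{2\pi}\quad(d=2),\qquad G_\nu\to\frac1{2\gamma_d}\quad(d\ge3).
\end{equation}

\begin{corollary}\label{C:critical}
As $\mu\to0$, both $\nu^-$ and $\nu^+$ are asymptotic to $2\pi\mu/\log(1/\mu)$ if $d=2$, and to $2\gamma_d\mu$ if $d\ge3$. As $\mu\to\infty$,
$$
\nu^-\sim\nu^+\sim\frac{\mu}{2d\,|\log(1-p_c)|},
$$
which is $\mu/(4\log2)$ if $d=2$. Finally, $\nu^+\le C_d\,\nu^-$ for every $\mu>0$.
\end{corollary}

In both parts of Theorem \ref{T:threshold}, the proof gives linear growth in every direction on all of the survival event except a part of vanishing probability. At low density we also identify the speed and the shape to first order. Let $V_t$ be the set of sites visited by infected particles up to time $t$.

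\begin{theorem}\label{T:speed}
Fix $R>1$ and $\ep>0$. Let $\mu=R\nu G_\nu$ and $c_*=\sqrt{2(R-1)\nu/d}$. Let $\cG$ be the event that, for all large $t$, the Hausdorff distance between $V_t$ and the Euclidean ball $B(0,c_*t)$ is at most $\ep c_*t$. Then $\P(\cG\mid\text{survival})\to1$ as $\nu\to0$.
\end{theorem}

Theorem 1.2 of \cite{DS} describes the process for small $\nu$ on an auxiliary event $\cG_\nu$ of high probability. Its last part, herd immunity, says that $\mathbf S_t$ has positive density in a linearly growing ball. Dauvergne and Sly conjecture that $\cG_\nu$ can be replaced by the survival event. For this part we remove both the auxiliary event and the restriction on $\nu$.

\begin{theorem}\label{T:herd}
For all $d\ge2$ and $\mu,\nu,v>0$ there is $\de>0$ such that, almost surely,
$$
\liminf_{t\to\infty}\frac{|\mathbf S_t\cap B(0,vt)|}{t^d}\ge\de .
$$
\end{theorem}

\begin{remark}[What remains open]
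We do not prove that $\nu^-=\nu^+$ at any fixed density. Parts 2 and 3 of \cite[Theorem 1.2]{DS} say that the infection clears behind its front. We do not extend these to the whole survival event, or to the range of Theorem \ref{T:threshold}.
\end{remark}

\subsection{Proof sketch}

When $\nu$ is small the epidemic looks locally like a branching Brownian motion. When $\mu$ and $\nu$ are large it looks like percolation: a newly infected site holds about $\mu$ particles, and each crosses a given edge before recovering with probability about $1/(2d\nu)$. Both pictures need an undepleted population, and a region can be depleted by diffusion before the infection enters it.

We therefore use them only at \emph{exposed} points. These are infected space-time points with an infection-free cone in their past. We show that the infection is unlikely to get stuck near an exposed point, whatever the rest of the process does. In the branching regime there are two cases. If few infected particles come near the point, they hardly interfere with each other. If many come near, one of them runs to any prescribed target by chance.

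A deterministic argument then shows that getting stuck at one scale forces the infection to get stuck at two distant places on the scale below. This loses arbitrarily little speed and uses no monotonicity.

For Theorem \ref{T:herd} we add a test particle. Since each particle is infected only once, the test particle typically has a bounded number of close encounters with the infection. During each encounter we reroute the nearby particles so that the test particle is spared and no infection time changes. The Mecke formula turns this into a recursion for the law of the number of susceptible particles.

\subsection{Related work}

Kesten and Sidoravicius studied this particle system without recovery \cite{KS05} and with reinfection \cite{KS06}. Grimmett and Li \cite{GL} introduced a Brownian SIR model. For that model, Sepehri and Afshar \cite{SA} recently proved survival, linear growth and herd immunity. As in \cite{DS}, these three results concern small recovery rates at fixed density and hold on events of high probability. In that regime both papers produce particles that are never infected, whereas Theorem \ref{T:herd}, like the statement in \cite{DS}, counts those susceptible at time $t$.

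The Poisson description of the unexplored particles is taken from \cite{DS,DSSI}, and the function $\tau_a$ of Section \ref{S:growth} is a version of the colouring time used there. Proposition \ref{P:growth} plays the role of Sidoravicius--Stauffer percolation, and its proof uses the encapsulation idea of \cite{SS}; see also \cite{FS}. Counting binary trees of bad boxes is a standard device, see for example \cite{Rath}.

Branching approximations to thresholds and speeds have a long history, see \cite{BDS,HUVV,ZZ}. So does the link between static epidemics and percolation \cite{Kuu}. The rerouting in Section \ref{S:herd} is a local modification argument in the spirit of \cite{AG}.

\subsection{Outline of the paper}

Section \ref{S:recovery} proves the upper bounds in Theorems \ref{T:threshold} and \ref{T:speed}. Section \ref{S:growth} gives a general criterion for linear growth. We verify it at low recovery rates in Section \ref{S:low} and at high density in Section \ref{S:high}. Section \ref{S:herd} proves Theorem \ref{T:herd} and can be read directly after Section \ref{SS:explore}.

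\subsection{Notational conventions}

\begin{itemize}[nosep]
\item $|x|$ is the Euclidean norm and $B(x,r)$ is the closed Euclidean ball.
\item A point $(x,t)$ is \textbf{infected} if an infected particle is at $x$ at time $t$.
\item Constants $c,C>0$ may change from line to line. They may depend on $d$ and on the parameters fixed in the statement being proved.
\item Theorem numbers in \cite{DS} refer to the first arXiv version.
\end{itemize}

\section{SIR recovery}\label{S:recovery}

In this section we bound the epidemic from above, first by a branching process and then by percolation. We begin with a construction that is used throughout the paper.

\subsection{Exploring the Poisson process of paths}\label{SS:explore}

Let $W$ be the measure on cadlag paths $w:\R\to\Z^d$ obtained by summing, over $x\in\Z^d$, the law of a two-sided walk with $w(0)=x$. It is invariant under translations of space and time. The initially susceptible particles form a Poisson process of intensity $\mu W$. By comparison with the model without recovery, the number of particles infected by any fixed time has finite mean \cite[Theorem 1]{KS05}.

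For $A\subset\Z^d\times\R$, let $\Cp(A)$ be the $W$-measure of the paths whose graph meets $A$. Let $X,Y$ be independent walks, let $\mathsf R_t$ be the number of sites visited by $X-Y$ during $[0,t]$, and put $H(t)=\E\mathsf R_t$. Summing over $w(0)$ shows that the graph of $X$ on $[0,t]$ has capacity $\E[\mathsf R_t\mid X]$. If $\zeta$ is an independent exponential time of rate $\nu$, then
\begin{equation}\label{E:range}
\E\mathsf R_t^2\le2H(t)^2,\qquad \E H(\zeta)=\frac1{\nu G_\nu},\qquad \lim_{\la\to0}\la G_\la H(s/\la)=s\quad(s>0).
\end{equation}
The first two facts follow from the strong Markov property at first visits. For the second, each site visited before $\zeta$ contributes $G_\nu$ to the mean total time $1/\nu$. The third follows from the second by \eqref{E:G} and Karamata's Tauberian theorem.

A particle affects nothing until it is infected. So, given the history of the infected particles, the other particles form a Poisson process of intensity $\mu W$ restricted to the paths that have avoided infection so far. Let $u(y,t)$ be the probability that a walk run backwards from $(y,t)$ avoids all infected points with time less than $t$. We will use the following standard consequence.
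\begin{itemize}
\item[(P)] When an infected particle jumps to $y$ at time $t$, the number of particles it infects is conditionally Poisson with mean $\mu u(y,t)$. Susceptible particles jump onto a given infected site at conditional rate at most $\mu$. Both facts remain true if the history includes the future motion and recovery of the particles already infected.
\end{itemize}

We also need a construction in discrete steps. A \textbf{piece} from $(x,t)$ is a walk started there and run until a rate $\nu$ recovery clock rings, or until it is \textbf{cut} by some fixed stopping rule. We identify it with its graph over a half-open time interval. We keep a queue of space-time points, which initially contains only $(0,0)$. Step $k$ is as follows.
\begin{enumerate}[nosep]
\item Remove an entry with the earliest time. This is the \textbf{position} of the step. Run an independent piece $\Gamma_k$ from it.
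\item If the piece is cut, add its endpoint to the queue. We call this entry the \textbf{continuation} of the step.
\item Reveal the Poisson paths that meet $\Gamma_k$ and no earlier piece, and give each an entry in the queue. Until it is removed, the entry of a revealed path is the first point at which it meets the pieces run so far.
\end{enumerate}
The times of the steps are nondecreasing. So each revealed path leaves the queue at its first meeting with any piece, and afterwards the particle follows fresh pieces. By the Markov property this constructs the SIR process.

Let $\sF_k$ be the information revealed in the first $k$ steps. The position of step $k$ is $\sF_{k-1}$-measurable. Given $\sF_{k-1}$ and $\Gamma_k$, the newly revealed paths are Poisson with intensity $\mu W$ restricted to the set in item 3.

\subsection{Comparison with a branching process}

\begin{prop}\label{P:branching}
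\begin{enumerate}[label=(\roman*),nosep]
\item If $R_0\le1$ then $\P(d,\mu,\nu)=0$.
\item If $\nu\to0$ and $R_0\to R<\infty$, then $\limsup\P(d,\mu,\nu)\le(1-1/R)_+$.
\item In the setting of Theorem \ref{T:speed}, if $\nu$ is small then almost surely $V_t\subset B(0,(1+2\ep)c_*t)$ for all large $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Use pieces that are never cut. The number of steps is dominated by the size of a Galton--Watson tree whose offspring law is Poisson with random mean $\mu\Cp(\Gamma_1)$. By \eqref{E:range} the mean offspring number is $R_0$. This gives (i).

By Jensen's inequality, the survival probability $y$ of the tree satisfies
$$
1-y=\E e^{-y\mu\Cp(\Gamma_1)}\ge\E e^{-y\mu H(\zeta)}.
$$
By \eqref{E:range}, $\mu H(\zeta)$ converges in law to an exponential variable of mean $R$. Every limit point of $y$ therefore satisfies $1-y\ge1/(1+Ry)$, which gives (ii).

For (iii), let $v=(1+\ep)c_*$ and $\gamma=dv^2$, and take $\xi\in\R^d$ with $|\xi|=dv$. For a walk $X$ from $0$ we have $\E e^{\xi\cdot X_t}=e^{t\chi(\xi)}$, where
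$$
\chi(\xi)=\frac1d\sum_{i=1}^d(\cosh\xi_i-1)\sim\frac\gamma2=(1+\ep)^2(R-1)\nu .
$$
Let $T\ge0$ be the first meeting time of $X$ and a path $w$, and put
$$
\psi=\mu\int\E\big[e^{\xi\cdot X_T-(\gamma+\nu)T};\,T<\infty\big]\,W(dw).
$$
Integrate $e^{\xi\cdot X_t-(\gamma+\nu)t}\mathbf 1(w(t)=X_t)$ over $t\ge0$, $w$ and $X$. The strong Markov property at $T$ and the symmetry of $\pi_t$ give
$$
\frac1{\gamma+\nu-\chi(\xi)}=\frac\psi\mu\int_0^\infty e^{-(\gamma+\nu)t}\sum_xe^{\xi\cdot x}\pi_t(x)^2\,dt\ge\frac\psi\mu\,G_{\gamma+\nu}.
$$
Since $G_{\gamma+\nu}\sim G_\nu$, we get $\psi\le(R+o(1))/(1+(1+\ep)^2(R-1))<1$ for small $\nu$.

Attach to each particle, as an independent mark, the piece it will use. Every infected particle ends a chain of distinct particles, each infected at its first meeting with the piece of its predecessor. By the multivariate Mecke formula \cite[Chapter 4]{LP}, the sum of $e^{\xi\cdot x-\gamma t}$ over the starting points $(x,t)$ of all pieces has mean at most $\sum_n\psi^n<\infty$.

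Also $\chi(3\xi/2)\le3\gamma/2$ for small $\nu$, so $\sup_te^{\xi\cdot X_t-\gamma t}$ has finite mean by the maximal inequality. Hence $\xi\cdot x-\gamma t$ is almost surely bounded above over all infected points. As $\gamma/|\xi|=v$, a fine finite net of directions gives (iii).
\end{proof}

\subsection{Comparison with percolation}

Write $p_\beta=1-e^{-\beta/(2d)}$. Suppose that the \emph{directed} edges of $\Z^d$ are open independently with a common probability. Then the set reachable from a fixed site, together with the graph distances from that site, has the same law as in bond percolation. Indeed, breadth-first search inspects each edge in at most one direction.

\begin{prop}\label{P:perc-upper}
For every $\beta<\infty$,
$$
\limsup_{\nu\to\infty}\ \sup_{\mu\le\beta\nu}\P(d,\mu,\nu)\le\theta(p_\beta).
$$
If $p_\beta<p_c$, then the supremum is zero for all large $\nu$.
\end{prop}

A \textbf{move} is a jump made by an infected particle. The insertion of the first particle counts as a move to $0$. For a bounded stopping time $T$ of the infection history, let $J<\infty$ be the expected number of moves in $[0,T]$. We first show that sites do not stay infected for long.

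\begin{lemma}\label{L:busy}
Suppose that $\mu\le\beta\nu$ and $\nu\ge2$. Then
$$
\E\int_0^T|\{x:(x,t)\text{ is infected}\}|\,dt\le CJ\,\frac{\log\nu}{\nu}.
$$
\end{lemma}

\begin{proof}
Let $g_n=\sum_{j\ge0}\beta^j/(n(n+1)\cdots(n+j))$. Then $ng_n=1+\beta g_{n+1}$ and $g_n\le e^\beta/n$. Give a site with $n$ infected particles the value $g_1+\dots+g_n$. By (P), recoveries and arrivals of susceptible particles change the value of an infected site at mean rate at most $\mu g_{n+1}-\nu ng_n\le-\nu$. A move raises the total value by at most $e^\beta(1+\log(1+\mu))$ on average. The total value is nonnegative, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:perc-upper}]
The \textbf{children} of a move are the next jumps of the particles it infects, when these are made before recovery. By (P), a move to $(y,t)$ has conditionally independent Poisson numbers of children in the $2d$ directions, each of mean at most $\beta u(y,t)/(2d)$. Their delays are exponential with rate $1+\nu$.

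Fix $D\in\N$. We sort the moves into families in chronological order. A move is a \emph{repeat} if an earlier move of its family landed on the same site. The first $D$ moves of a family that are not repeats are \emph{productive}, and any later ones that are not repeats are \emph{overflows}. A child of a productive move joins its parent's family if its delay is at most $\nu^{-1/2}$. Every other move founds a new family.

The productive moves of a family land on distinct sites. So, given the past at its founding, the set of sites reached by a family is dominated by a $p_\beta$-percolation cluster $\cC$. Its number of moves is dominated by one plus a Poisson variable of mean $\beta D$. It has an overflow only if $|\cC|>D$. By Cauchy--Schwarz, the expected number of children of its overflows is at most
$$
\eta_D:=CD\,\P(|\cC|>D)^{1/2}.
$$
Apart from these children and the first move, every founder is of one of the following types. We bound the expected number of each type in $[0,T]$.
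\begin{itemize}[nosep]
\item Children of repeats. All moves of a family occur within time $D\nu^{-1/2}$ of its founding, so $u\le D\nu^{-1/2}$ at a repeat. This gives $\beta D\nu^{-1/2}J$.
\item Children with delay greater than $\nu^{-1/2}$. This gives $\beta e^{-\sqrt\nu}J$.
\item Jumps of a particle that has already made a move. This gives $J/\nu$.
\item First moves of particles that were infected by jumping onto an infected site. By (P) and Lemma \ref{L:busy}, this gives $CJ(\log\nu)/\nu$.
\end{itemize}
The total is at most $\ep_\nu J$, where $\ep_\nu\to0$ as $\nu\to\infty$ with $D$ fixed.

Let $F$ be the expected number of families founded in $[0,T]$. Then
$$
J\le(1+\beta D)F,\qquad F\le1+\eta_DF+\ep_\nu J .
$$
If $p_\beta<p_c$ then $|\cC|$ has an exponential tail \cite[Chapters 5--6]{Gri}, so $\eta_D\le1/4$ for large $D$. For large $\nu$ we get $F\le2$, whatever $T$ is. Lemma \ref{L:busy} now shows that the infection dies out.

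For general $\beta$, let $T_0$ be the first time at which there is an overflow or a second family. Take $T=T_0\wedge t$, so that $J\le2+\beta D$, and let $t\to\infty$. We obtain
$$
\P(T_0<\infty)\le\P(|\cC|>D)+\ep_\nu(2+\beta D).
$$
On $\{T_0=\infty\}$ the infection dies out, by Lemma \ref{L:busy}. Now let $\nu\to\infty$ and then $D\to\infty$.
\end{proof}

\section{A criterion for linear growth}\label{S:growth}

This section makes no reference to particles. A \textbf{growth set} is a set $\fZ\subset\R^d\times[0,\infty)$ containing $(0,0)$ with two properties. It has finitely many points in each bounded time interval. Each of its points is joined to $(0,0)$ by a finite sequence in $\fZ$ with nonincreasing times and spatial increments at most $2$.

We say that $\fZ$ \textbf{grows at speed $v$} if for each $z\in\R^d$ one can choose $(x,t)\in\fZ$ so that $|x-z|=o(|z|)$ and $t\le(1+o(1))|z|/v$ as $|z|\to\infty$. We use the same phrase for the set of infected points. In that case it implies survival.

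For $a>0$ define the $a$-Lipschitz function
$$
\tau_a(z)=\min_{(x,t)\in\fZ}\ \big(t+a|x-z|\big).
$$
A point $(x,t)\in\fZ$ is \textbf{$a$-exposed} if $\tau_a(x)=t$, that is, if $s\ge t-a|x-y|$ for all $(y,s)\in\fZ$. Every minimizer in the definition of $\tau_a(z)$ is $a$-exposed. A point $(x,t)$ is \textbf{$(a,b,r)$-stuck} if it is $a$-exposed and $\tau_a(z)>t+br$ for some $z\in B(x,r)$. A \textbf{cell} is a set $(x_0,t_0)+[0,1)^{d+1}$ with $x_0\in\Z^d$ and $t_0\in\{0,1,\dots\}$.

\begin{prop}\label{P:growth}
Fix $d\ge2$, $b>0$ and $\ep\in(0,1)$, and let $a=100b$. The following holds for all large integers $r$. Let $\fZ$ be a random growth set and $\cS$ an event. Suppose that for all $m\ge1$ and all cells $Q_1,\dots,Q_m$ at mutual spatial distance at least $r^3$,
\begin{equation}\label{E:sparse}
\P\big(\cS\cap\{\text{each $Q_i$ contains an $(a,b,r)$-stuck point}\}\big)\le e^{-mr^{1/4}}.
\end{equation}
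Then $\fZ$ grows at speed $1/((1+\ep)b)$ with probability at least $\P(\cS)-\ep$.
\end{prop}

We use scales $r_0=r$, $\ell_0=r^3$ and slopes $b_0=b$, $a_0=a$, continued by
\begin{gather*}
r_{k+1}=2^kr\ell_k,\qquad \ell_{k+1}=4^{k+4}r_{k+1},\\
a_k=\tfrac12(1+2^{-k})a,\qquad b_{k+1}=b_k+48a\,2^{-k}/r .
\end{gather*}
For large $r$ we have $b_k\le(1+\ep)b\le a_k/25$ for every $k$. We abbreviate $(a_k,b_k,r_k)$-stuck to \textbf{$k$-stuck}. Let $\cO_k$ be the event that some $k$-stuck point lies within spatial distance $2r_{k+2}$ of the origin.

Call $z\in\R^d$ \textbf{$k$-free} if some minimizer $(y,s)$ for $\tau_{a_k}(z)$ is not $k$-stuck. In that case
\begin{equation}\label{E:free}
|y-z|\le r_k,\qquad\text{and}\qquad\tau_{a_k}(z')\le\tau_{a_k}(z)+b_kr_k\quad\text{for all }z'\in B(z,r_k).
\end{equation}
For the second claim, compare $z'$ with the point $z'+y-z\in B(y,r_k)$. For the first, suppose that $|y-z|>r_k$. Comparing $z$ with the nearest point of $B(y,r_k)$ then gives $\tau_{a_k}(z)\le\tau_{a_k}(z)-(a_k-b_k)r_k$, which is absurd.

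The main step is deterministic.

\begin{lemma}\label{L:two}
Suppose that $\cO_k$ fails and $(x,t)$ is $(k+1)$-stuck. Then there are two $k$-stuck points within spatial distance $\ell_{k+1}/2$ of $x$ whose spatial distance from each other exceeds $4\ell_k$.
\end{lemma}

\begin{proof}
Suppose that there is no such pair. Write $f=\tau_{a_k}$, $\rho=16\ell_k$ and $\ka=2^{k+3}$. If $(y,s)$ is a minimizer for $f(z)$, then since $(x,t)$ is $a_{k+1}$-exposed,
$$
t-a_{k+1}|x-y|+a_k|y-z|\le f(z)\le t+a_k|x-z| .
$$
Hence $(a_k-a_{k+1})|x-y|\le2a_k|x-z|$, and so $|x-y|\le\ka|x-z|$. In particular, all minimizers for points of $D=B(x,2\ka r_{k+1})$ lie within distance $\ell_{k+1}/2$ of $x$.

We claim that the points of $B(x,r_{k+1})$ that are not $k$-free lie in one ball of radius $\rho$. Suppose that there is such a point, and let $(o,s)$ be a minimizer for it. Then $(o,s)$ is $k$-stuck and $B(o,\rho)\subset D$. If $z\in D$ is not $k$-free, a minimizer $(y,s')$ for $z$ has $|y-o|\le4\ell_k$. It also has $s'\ge s-4a_k\ell_k$, because $(o,s)$ is $a_k$-exposed. Therefore
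\begin{equation}\label{E:notfree}
f(z)\ge s+\tfrac12a_k|z-o|\quad\text{if $z\in D$ is not $k$-free and $|z-o|\ge\rho$.}
\end{equation}

Since $\cO_k$ fails, $|o|>\rho$. The sequence joining $(o,s)$ to $(0,0)$ passes within distance $2$ of the sphere $\partial B(o,\rho)$. So some $z_0$ on this sphere has $f(z_0)\le s+2a_k$.

Take $z\in B(x,r_{k+1})$ with $|z-o|\ge\rho$. Join $z_0$ to $z$ by an arc of the sphere followed by a radial segment; this is where $d\ge2$ is used. The curve lies in $D$. Mark points $z_0,z_1,\dots,z_n=z$ on it at spacing $r_k$, the last gap being possibly shorter. Then $ir_k\le4|z_i-o|$. If $z_0,\dots,z_{i-1}$ are $k$-free, then \eqref{E:free} gives
$$
f(z_i)\le s+2a_k+4b_k|z_i-o|<s+\tfrac12a_k|z_i-o| ,
$$
so $z_i$ is $k$-free by \eqref{E:notfree}. By induction $z$ is $k$-free, proving the claim.

Now go from $x$ to any $z\in B(x,r_{k+1})$ along a straight line in steps of length $r_k$. At most $2\rho/r_k+1$ steps start at points that are not $k$-free, and each of these raises $f$ by at most $ar_k$. Using \eqref{E:free} for the others,
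$$
\tau_{a_{k+1}}(z)\le f(z)\le t+b_kr_{k+1}+3a\rho=t+b_{k+1}r_{k+1}.
$$
So $(x,t)$ is not $(k+1)$-stuck, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:growth}]
Suppose that $k$ is the least index for which $\cO_k$ holds. Repeated use of Lemma \ref{L:two} gives a binary tree of depth $k$ whose vertices at height $j$ are $j$-stuck points. The leaves below such a vertex lie within distance $\ell_j$ of it. Hence the $2^k$ leaves are $0$-stuck points at mutual distance more than $2r^3$.

All these points, and $(0,0)$, are $a$-exposed. So the time difference between two of them is at most $a$ times their distance. There are thus at most $Cr_{k+2}^{d+1}$ choices for the cell of the root. Given the cell of a vertex at height $j$, there are at most $C\ell_j^{d+1}$ choices for the cell of each child. Since $\log\ell_j\le C(j+1)^2\log r$, the total number of choices is at most $r^{C2^k}$. By \eqref{E:sparse}, for large $r$,
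$$
\P\Big(\cS\cap\bigcup_k\cO_k\Big)\le\sum_{k\ge0}\big(r^Ce^{-r^{1/4}}\big)^{2^k}\le\ep .
$$

Suppose that no $\cO_k$ holds. Since $\tau_{a_k}(z)\le a_k|z|$, every minimizer for $z$ lies within distance $2|z|$ of the origin. So all of $B(0,r_{k+2})$ is $k$-free. For $r_{k+1}\le|z|\le r_{k+2}$, \eqref{E:free} now gives $(y,s)\in\fZ$ with $|y-z|\le r_k$ and $s\le b_k(|z|+r_k)$. As $r_k/r_{k+1}\to0$, this completes the proof.
\end{proof}

\section{SIR survival at low recovery rates}\label{S:low}

In this section we prove the following lower bound, and deduce Theorem \ref{T:speed} and the first part of Theorem \ref{T:threshold}.

\begin{prop}\label{P:low}
Fix $q,\ep\in(0,1)$ and $0<v<\sqrt{2(1-q)/d}$. For all small enough $\la$, if $\nu\le q\la$ and $\mu\ge\la G_\la$, then the infection grows at speed $(1+\ep)^{-2}v\sqrt\la$ with probability at least $1-q-2\ep$.
\end{prop}

We measure time in units of $1/\la$ and distance in units of $1/\sqrt\la$. The recovery rate is then at most $q$. As $\la\to0$ the walks converge to Brownian motion with variance $1/d$ per unit time in each coordinate. Put $\overline W=\la G_\la W\le\mu W$. In this section capacities are taken with respect to $\overline W$.

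Parameters are chosen in the following order, each depending on the earlier ones: $\eta$ small, $L$ large, $h$ small, $\alpha$ small, $r$ large, $M$ large, and $\la$ small. Constants may depend on $\eta,L,h,\alpha$, and $o(1)$ refers to $\la\to0$. We set
$$
\de=h^{1/3},\qquad\ka=\tfrac13(1-q-dv^2/2)>0,\qquad b=(1+\ep)/v,\qquad a=100b .
$$

\subsection{A single step}

We cut a piece when its duration reaches $h$, its displacement reaches $1$, or its capacity reaches $1$. Every piece then has capacity at most $1$.

The last kind of cut has probability $o(1)$. To see this, split $[0,h]$ into $n$ equal parts. By \eqref{E:range}, the capacity is at most a sum of $n$ independent variables with mean $h/n+o(1)$ and second moment at most $2(h/n)^2+o(1)$. Apply Chebyshev's inequality and let $n\to\infty$.

Each step after the first has a parent, namely the step whose piece it continues or on whose piece it starts. Hence the positions of the steps form a growth set $\fZ$.

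Call a step \textbf{regular} if its piece lasts the full time $h$ and stays within distance $\de$ of its start. Let $\Delta$ be its displacement, which is symmetric on this event. By the invariance principle, for all $\xi\in\R^d$,
\begin{equation}\label{E:regular}
\P(\text{regular})\ge1-(q+\eta)h,\qquad\E[(\xi\cdot\Delta)^2;\text{regular}]\ge(1-\eta)h|\xi|^2/d .
\end{equation}
A step at $(x,t)$ is \textbf{fertile} if it is regular and reveals a new path that stays in $B(x,3\de)$ during $[t,t+h]$. Whatever happens later, this path gives rise to a step in $B(x,3\de)\times[t,t+h]$. The step is \textbf{safe} if at most $M$ earlier pieces meet
$$
\Omega(x,t)=\{(y,s):s\le t+h,\ |y-x|\le L+|t-s|^{2/3}\}.
$$
Whether step $k$ is safe is determined by $\sF_{k-1}$.

\begin{lemma}\label{L:fertile}
If step $k$ is safe, then given $\sF_{k-1}$ it is fertile with probability at least $(1-\eta)h$.
\end{lemma}

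\begin{proof}
Let $X$ be the walk of the step, extended if necessary to $[t,t+h]$. Under $\overline W\otimes\P$, the pairs $(w,X)$ that meet during this interval have mass $h+o(1)$. We discard three sets of pairs.

First, discard those for which the step is not regular, or $w$ leaves $B(w(t),\de)$ during $[t,t+h]$. This is an event of probability at most $2h$ for the increments and the recovery clock. By Cauchy--Schwarz and \eqref{E:range}, it has mass at most $3h^{3/2}$.

Second, discard those with $|w(t-s)-w(t)|>L-1+s^{2/3}$ for some $s\ge0$. The backward increments of $w$ are independent of everything else. By Doob's inequality on dyadic intervals, this removes a fraction at most $\eta/4$ if $L$ is large, uniformly in $\la$.

Third, discard those for which $w$ meets an earlier piece that meets $\Omega(x,t)$. Such paths have $\overline W$-measure at most $M$. With $g(w)=\P(X\text{ meets }w)$, the mass removed is at most $(M\int g^2\,d\overline W)^{1/2}$. Now $\int g^2\,d\overline W$ is the mass of the event that $w$ meets both $X$ and an independent copy $X'$. At the cost of a factor $2$, assume that it meets $X$ first, at time $T$. For fixed $s\in(0,h)$, the event $T\le t+s$ has mass $s+o(1)$. If $T>t+s$, then given the past of $w$ and $X$, the law of $X'_T$ has atoms at most $C(\la/s)^{d/2}$. The conditional probability that $w$ goes on to meet $X'$ is then at most $C(\la/s)^{d/2}H(h/\la)$. This is $o(1)$ by \eqref{E:G} and \eqref{E:range}, since $d\ge2$. As $s$ is arbitrary, the third set has mass $o(1)$.

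In a remaining pair, $w$ stays in $B(x,3\de)$ during $[t,t+h]$ and in $\Omega(x,t)$ up to time $t+h$. All earlier pieces end by time $t+h$, so $w$ avoids them. Let $Y$ be the $\overline W$-measure of the remaining paths, given the walk and its clock. Then $\E Y\ge(1-\eta/2)h$, and $\E Y^2\le3h^2$ by \eqref{E:range}. The step is fertile with probability at least $\E(1-e^{-Y})\ge(1-\eta)h$.
\end{proof}

The restriction on the speed enters through the next inequality.

\begin{lemma}\label{L:kpp}
For all $\xi,\bar v\in\R^d$ with $|\bar v|\le v$,
$$
\E\big[e^{\xi\cdot(\Delta-h\bar v)};\text{regular}\big]+(1-\eta)h\,e^{-4\de|\xi|}\ge1+2\ka h .
$$
\end{lemma}

\begin{proof}
Define $K>0$ by $K^2/(2d)-vK=3$. For $|\xi|\le K$, symmetry and \eqref{E:regular} bound the first term below by
$$
(1-hv|\xi|)\Big(1-(q+\eta)h+(1-\eta)h\frac{|\xi|^2}{2d}\Big)=1+h\Big(\frac{|\xi|^2}{2d}-v|\xi|-q+O(\eta+h)\Big).
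$$
The second term is $h(1+O(\eta+\de))$. The implied constants depend only on $d$ and $v$. Since $|\xi|^2/(2d)-v|\xi|\ge-dv^2/2$, the claim follows for $|\xi|\le K$. The first term is convex in $\xi$, at most $1$ at $\xi=0$, and at least $1+h$ when $|\xi|=K$. So it is at least $1+h$ whenever $|\xi|\ge K$.
\end{proof}

\subsection{Exposed points are rarely stuck}

Set $N=\lceil r^{1/3}\rceil$, $\rho=5N$ and $n=\lceil r/(vh)\rceil$. Let $\cS$ be the event that the exploration has at least $N$ steps. Fix a cell $Q$ with corner $(x_0,t_0)$ and a target $z\in\Z^d\cap B(x_0,r)$, and put $t_1=t_0+\rho+nh$. Let $\cB(Q,z)$ be the event that
\begin{itemize}[nosep]
\item $\cS$ holds and $Q$ contains an $a$-exposed point, and
\item there is no step in $B(z,r^{9/10})\times[0,t_1+1]$.
\end{itemize}
These events need not be independent for distant cells. The following lemma is a substitute for independence.

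\begin{lemma}\label{L:super}
There is a nonnegative $(\sF_k)$-supermartingale that starts below $Ce^{-cr^{1/3}}$, changes only at steps within distance $3r^2$ of $x_0$, and has limit at least $1$ on $\cB(Q,z)$.
\end{lemma}

\begin{proof}
Let $U=B(x_0,r^2)\times[0,t_1]$. We construct a supermartingale for each of two cases, and add them.

\textbf{Case 1: $U$ contains at least $M$ steps.} Let $J=4r^2$ and
$$
U_j=B(z,2+j/2)\times[0,t_1+1-j/J],\qquad0\le j\le J .
$$
Then $U\subset U_J$, and on $\cB(Q,z)$ there is no step in $U_0$. By the invariance principle there is $c_r>0$, independent of $\la$, with the following property. For any unit vector, a piece has probability at least $c_r$ of being cut within time $1/J$ with displacement within $1/4$ of that vector. So a step in $U_j$ has its continuation in $U_{j-1}$ with conditional probability at least $c_r$.

Put $M_j=\lceil4/c_r\rceil^jr$, and define $M=M_J$. For each $j\ge1$, regard the first $M_j$ steps in $U_j$ as trials. A trial succeeds if its continuation lies in $U_{j-1}$. Then
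$$
\exp\big(-r+\tfrac12c_r\,\#\{\text{trials so far}\}-\#\{\text{successes so far}\}\big)
$$
is a supermartingale. On $\cB(Q,z)$, in the present case, there is a $j$ such that $U_j$ contains at least $M_j$ steps and $U_{j-1}$ contains fewer than $M_{j-1}$. The $j$th supermartingale then ends at or above $e^{M_{j-1}-r}\ge1$. We take the sum over $j$.

\textbf{Case 2: $U$ contains fewer than $M$ steps.} Call the first $N$ steps in $B(x_0,\rho)\times[0,t_0+\rho]$ \textbf{seeds}. Let $\bar v=(z-x_0)/(nh)$, so that $|\bar v|\le v$, and define
$$
\phi_g(y)=\alpha\exp\big(-|y-x_0-gh\bar v|^2/\rho^2\big),\qquad0\le g\le n .
$$
Some entries in the queue are \emph{tracked}, and carry an age and a weight. Initially none are. At a step with spatial position $y$ we do the following.
\begin{enumerate}[nosep]
\item If the entry is tracked with age $g$, raise its weight to $\phi_g(y)$.
\item If the step is a seed, and is untracked or has weight below $\phi_0(y)$, track it with age $0$ and weight $\phi_0(y)$.
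\item Suppose that the step is now tracked with age $g$. If it is regular, track its continuation with age $g+1$ and weight $\phi_{g+1}(y+\Delta)$. If it is fertile, also track one path that makes it so, with age $g+1$ and weight $\min_{B(y,3\de)}\phi_{g+1}$.
\item If a new entry has age $n$, move its weight to a bank and stop tracking it.
\end{enumerate}

Consider a safe tracked step of weight $\phi=\phi_g(y)$, and let $\Phi\le2\alpha$ be the weight created in item 3. With $\xi=-2(y-x_0-gh\bar v)/\rho^2$, we have
$$
\phi_{g+1}(y+h\bar v+e)\ge\phi\,\exp(\xi\cdot e-\rho^{-2})\qquad\text{for }|e|\le4\de .
$$
Lemmas \ref{L:fertile} and \ref{L:kpp} give $\E\Phi\ge(1+2\ka h)e^{-1/\rho^2}\phi$, conditionally on the past. For small $\alpha$ and large $r$ it follows that
$$
\E e^{-\Phi}\le1-(1-\alpha)\E\Phi\le e^{-(1+\ka h)\phi}.
$$
Every seed has $\phi\ge\alpha/e$. Let $\Sigma$ be the total weight in the queue and the bank, and put $c_0=\ka h\alpha/e$. We conclude that
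$$
\exp\big(1-c_0N-\Sigma+c_0\,\#\{\text{seeds so far}\}\big),
$$
stopped just before the first tracked step that is not safe, is a supermartingale. Tracked steps lie within distance $\rho+n\le Cr$ of $x_0$ and have times at most $t_1-h$. It remains to check three facts on $\cB(Q,z)$ in the present case. Let $(x,t)\in Q$ be $a$-exposed.

\emph{There are $N$ seeds.} If the step at $(x,t)$ has at least $N$ ancestors, the last $N$ of them lie in the seed region. Otherwise $|x|\le2N$. Then the first $N$ steps of the exploration, which exist on $\cS$, lie in the seed region.

\emph{Every tracked step is safe.} Let $(y,s)$ be its position. Suppose that an earlier piece from $(y',s')$ meets $\Omega(y,s)$, and put $\ell=|y'-x_0|$. Since $(x,t)$ is exposed, $s'\ge t_0-a(\ell+\sqrt d)$. Hence
$$
\ell\le Cr+L+1+(t_1-s')^{2/3}\le Cr+(Cr+a\ell)^{2/3}.
$$
For large $r$ this forces $\ell\le r^2$. So $(y',s')\in U$, and there are fewer than $M$ such pieces.

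\emph{The final value of $\Sigma$ is at most $1$.} Eventually all the weight is in the bank. There are at most $N2^n$ deposits. Each belongs to a step with time at most $t_1$, which therefore lies outside $B(z,r^{9/10})$. So the total is at most $N2^n\exp(-r^{9/5}/\rho^2)$. This tends to $0$ as $r\to\infty$, since $n\le Cr$ and $\rho^2\le Cr^{2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:low}]
Suppose that $\cS$ holds, that $(x,t)\in Q$ is $a$-exposed, and that no $\cB(Q,z)$ holds. For large $r$, every $z'\in B(x,r)$ then satisfies
$$
\tau_a(z')\le t_1+1+a(r^{9/10}+C)\le t+br .
$$
So $(x,t)$ is not $(a,b,r)$-stuck.

For each cell, sum the supermartingales of Lemma \ref{L:super} over $z$. The sum starts below $e^{-r^{1/4}}$. For cells at mutual distance at least $r^3$, at most one of these sums can change at a given step, and the past determines which. Their product is therefore a supermartingale, and Fatou's lemma gives \eqref{E:sparse}.

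Finally, the first $N\le M$ steps are safe. The queue can shrink only at a step that is not regular, and then by one. It grows at every fertile step. Put $y=(q+\eta)/(1-\eta)<1$. By \eqref{E:regular} and Lemma \ref{L:fertile}, $y^{\text{queue length}}$ is a supermartingale during these steps. Hence $\P(\cS)\ge1-y\ge1-q-\ep$, and Proposition \ref{P:growth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:threshold}.1 and Theorem \ref{T:speed}]
Extinction for $R_0\le1$ is Proposition \ref{P:branching}(i). For the limit it suffices to consider sequences with $\nu\to0$ and $R_0\to R\in[0,\infty]$. Proposition \ref{P:branching}(ii) gives the upper bound. If $1<R'<R$, take $\la=R'\nu$ and $q=1/R'$. Then eventually $\la G_\la\le R'\nu G_\nu\le\mu$, and Proposition \ref{P:low} gives $\liminf\P(d,\mu,\nu)\ge1-1/R'$.

In Theorem \ref{T:speed} we may take $R'=R$, and then $\sqrt{2(1-q)\la/d}=c_*$. So the infection grows at speed $(1-\ep/2)c_*$ with probability at least $1-1/R-o(1)$. Together with Proposition \ref{P:branching}(iii), applied with $\ep/2$, this implies both $\cG$ and survival. Since the survival probability tends to $1-1/R$, the theorem follows.
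\end{proof}

\section{SIR survival at high density}\label{S:high}

We return to the original units and verify \eqref{E:sparse} by comparison with percolation.

\begin{prop}\label{P:high}
Fix $\ep>0$, $\beta<\infty$ and $p'\in(p_c,p_\beta)$. There is $c>0$ such that for all large $\mu$ and all $\nu\le\mu/\beta$, the infection grows at speed $c\mu$ with probability at least $\theta(p')-\ep$.
\end{prop}

We use four facts about bond percolation at $p'>p_c$.
\begin{enumerate}[label=(F\arabic*),nosep]
\item The corner of an orthant lies in an infinite cluster of that orthant with positive probability \cite[Theorem 7.2]{Gri}.
\item A given site lies in a finite cluster of radius at least $n$ with probability at most $Ce^{-cn}$ \cite[Theorems 8.18 and 8.21]{Gri}.
\item A ball of radius $n$ misses the infinite cluster with probability at most $Ce^{-cn}$. For $d=2$ this follows from duality. For $d\ge3$ it follows from percolation in disjoint slabs \cite[Theorem 7.2]{Gri}.
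\item The probability that $y$ and $y'$ are connected, but not by a path of length at most $C|y-y'|$, is at most $Ce^{-c|y-y'|}$ \cite[Theorem 1.1]{AP}.
\end{enumerate}

\subsection{The coupling}

Choose $K$ large and $\eta$ small so that
$$
\frac{1-\eta}{2d}\int_0^Ke^{-s/\beta}\,ds>|\log(1-p')| .
$$
Let $\sigma(y)$ be the first time at which $y$ is infected. Call $y$ \textbf{fresh} if $u(y,\sigma(y))\ge1-\eta$. A directed edge $(y,y')$ is \textbf{crossed} if a particle infected at $(y,\sigma(y))$ makes its next jump to $y'$, before recovering and within time $K/\mu$.

Reveal the whole future of each particle when it is infected. By (P), the numbers of such jumps from $y$ in the $2d$ directions are conditionally independent Poisson variables with mean
$$
\frac{u(y,\sigma(y))}{2d}\int_0^Ke^{-(1+\nu)s/\mu}\,ds .
$$
For large $\mu$, each edge leaving a fresh site is thus crossed with probability at least $p'$.

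At a fresh site, thin the crossed edges to obtain \textbf{open} edges of probability exactly $p'$. At all other sites, declare the outgoing edges open independently with probability $p'$. When a site is first infected, the states of its outgoing edges are then i.i.d.\ and independent of the past. So the open edges form an i.i.d.\ field. Moreover, we may regard the order of first infection as the order in which a randomized algorithm inspects this field, one site at a time.

Let $\fZ=\{(y,\mu\sigma(y)/K):\sigma(y)<\infty\}$. This is a growth set.

\begin{lemma}\label{L:fresh}
Fix $a,\ell>0$ and let $\mu$ be large. Suppose that the point of $\fZ$ above $x_0$ is $a$-exposed. Then every $y\in B(x_0,\ell)$ with $\sigma(y)\le\sigma(x_0)+\ell K/\mu$ is fresh.
\end{lemma}

\begin{proof}
Choose $L$ so that, with probability at least $1-\eta$, a walk makes at most $Ls$ jumps by time $s$ for all $s>0$. Consider such a walk run backwards from $(y,\sigma(y))$. For $s<1/L$ it is still at $y$, which is not yet infected. For $s\ge1/L$ it is at a site $y'$ with
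$$
\sigma(y')\ge\sigma(x_0)-aK(\ell+Ls)/\mu>\sigma(y)-s ,
$$
provided $\mu$ is large. So the walk avoids the infected points.
\end{proof}

\subsection{Proof of Proposition \ref{P:high}}

Let $n=\lceil r^{1/3}\rceil$. Call a site \textbf{long} if an open directed path leads from it to $\ell^\infty$-distance $n-1$. Let $\cS$ be the event that $0$ is long, so that $\P(\cS)\ge\theta(p')$. For $x_0\in\Z^d$, put $\Lambda_j=x_0+[-jn,jn]^d$ for $0\le j\le n$. For a large constant $C_0$, define two events.
\begin{itemize}[nosep]
\item $\cA(x_0)$: we have $0\notin\Lambda_n$ and $\sigma(x_0)<\infty$, and no $y\in\Lambda_n$ with $\sigma(y)\le\sigma(x_0)$ is long.
\item $\cB(x_0)$: for some long $y\in\Lambda_n$ and some site $z\in B(x_0,2r)$, no open path from $y$ of length at most $C_0r$ ends in $B(z,2n)$.
\end{itemize}

For fixed $y$ we may compute in bond percolation. By (F2)--(F4), uniqueness of the infinite cluster and a union bound, $\P(\cB(x_0))\le Cr^{3d}e^{-cn}$. These events are independent for centres at mutual distance at least $r^3$.

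To bound $\cA(x_0)$, suppose that $0\notin\Lambda_n$. For $1\le j\le n$, consider the first site $y$ of $\Lambda_j$ that the algorithm inspects. It lies on the boundary of $\Lambda_j$, and no site of $\Lambda_j\setminus\Lambda_{j-1}$ has been inspected before. At this moment, reveal all edges leaving sites of this shell. The shell contains a cube of side $n-1$ with a corner at $y$. By (F1), the revealed edges make $y$ long with conditional probability at least $c$.

On $\cA(x_0)$ all $n$ of these trials take place and fail. Shells with different indices or distant centres are disjoint. So for $m$ centres at mutual distance at least $r^3$, the events $\cA$ all hold with probability at most $(1-c)^{mn}$. If $\cA\cup\cB$ holds at all $m$ centres, then one of the two types holds at half of them or more. For large $r$, this has probability at most $2^{m+1}(Cr^{3d}e^{-cn})^{m/2}\le e^{-mr^{1/4}}$.

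Set $b=2C_0$ and $a=100b$. Suppose that $\cS$ holds, that $(x_0,t)\in\fZ$ is $a$-exposed, and that $\cA(x_0)$ and $\cB(x_0)$ both fail. Then there is a long $y\in\Lambda_n$ with $\sigma(y)\le\sigma(x_0)$; if $0\in\Lambda_n$ we take $y=0$. Follow an open path from $y$ of length at most $C_0r$. By induction and Lemma \ref{L:fresh} with $\ell=2C_0r$, every site on it is fresh, and $\sigma$ increases by at most $K/\mu$ along each edge. Hence for all $z\in B(x_0,r)$,
$$
\tau_a(z)\le t+C_0r+a(2n+\sqrt d)\le t+br .
$$
So $(x_0,t)$ is not $(a,b,r)$-stuck. This proves \eqref{E:sparse}, and Proposition \ref{P:growth} applies. \qed

\begin{proof}[Proof of Theorem \ref{T:threshold}.2 and Corollary \ref{C:critical}]
Extinction follows from Proposition \ref{P:perc-upper}. For the limit, pass to sequences along which $p$ converges. Then apply Propositions \ref{P:perc-upper} and \ref{P:high}, and the continuity of $\theta$ on $(p_c,1]$ \cite[Theorem 8.8]{Gri}. This also gives the asymptotics of $\nu^\pm$ as $\mu\to\infty$, with $p_c=1/2$ when $d=2$.

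By \eqref{E:G} and \eqref{E:range}, the function $\nu G_\nu$ is increasing and regularly varying at $0$ with index $1$. So Theorem \ref{T:threshold}.1 shows that, as $\mu\to0$, both thresholds are asymptotic to the solution of $\nu G_\nu=\mu$. This solution is given by \eqref{E:G}. Finally, for $\mu$ in a compact subset of $(0,\infty)$, Theorem \ref{T:threshold}.1 bounds $\nu^-$ from below and Proposition \ref{P:perc-upper} bounds $\nu^+$ from above.
\end{proof}

\section{Surviving particles}\label{S:herd}

In this section $\mu,\nu,v>0$ are arbitrary and fixed, and $t$ is large. Let $Z$ be the number of particles that are susceptible at time $t$ and stay in $B(0,vt/2)$ during $[0,t]$.

\begin{prop}\label{P:herd}
There is $\de>0$ such that $\P(Z\le\de t^d)\le C/t$ for all large $t$.
\end{prop}

The particles counted by $Z$ belong to $\mathbf S_s\cap B(0,vs)$ for all $s\in[t/2,t]$. So Theorem \ref{T:herd} follows from the Borel--Cantelli lemma along $t=2^k$.

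We keep only the particles that start in a large finite box. Almost surely this does not change $Z$ once the box is large enough, and our estimates will not depend on the box. Given its initial state, the process is now a Markov chain with finitely many labelled particles.

\subsection{Activity near the infection}

Let $B=\Z^d\cap B(0,vt/4)$ and $\Lambda_x=x+\{-1,0,1\}^d$. A site $x$ is \textbf{hot} when $\Lambda_x$ contains an infected particle. Let $n_s(x)$ be the number of unremoved particles in $x+\{-2,\dots,2\}^d$ at time $s$, and put
$$
A=\sum_{x\in B}\int_0^{2t}\mathbf 1(x\text{ is hot at time }s)\,n_s(x)\,ds .
$$

\begin{lemma}\label{L:activity}
We have $\P(A>Ct^d)\le C/t$.
\end{lemma}

\begin{proof}
For an unremoved particle $i$, let $D_i$ be its graph distance to the nearest infected particle. For a small $\gamma>0$, set $\psi_i=\gamma^{D_i}\mathbf 1(D_i\le3d)$. For a removed particle set $\psi_i=2$.

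If $i$ is infected, then $\psi_i$ has drift $\nu$. If $D_i=j\in[1,3d]$, then $i$ steps towards a fixed nearest infected particle at rate at least $1/(2d)$. Also, $\psi_i$ can decrease only when one of these two particles jumps or recovers. So its drift is at least $\gamma^j((\gamma^{-1}-1)/(2d)-2-\nu)\ge c$. In all other states the drift is nonnegative.

Let $\Psi$ be the sum of $\psi_i$ over the particles that start in $B(0,vt)$. With probability at least $1-e^{-ct}$ there are at most $Ct^d$ of these, and they include all particles that contribute to $A$. On this event $\Psi\le Ct^d$, and the integrated drift of $\Psi$ over $[0,2t]$ is at least $cA$.

A jump or recovery changes $\psi_i$ only for particles within graph distance $3d+1$ of it. Apart from the first particle, the configuration at each time is dominated by a Poisson process of density $\mu$. So the martingale part of $\Psi$ has variance at most $Ct^{d+1}$ at time $2t$. By Chebyshev's inequality, it exceeds $t^d$ in absolute value with probability at most $Ct^{1-d}\le C/t$.
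\end{proof}

An \textbf{encounter} at $x$ is a maximal time interval during which $x$ is hot. A \textbf{tick} is a point $(x,s)\in B\times(0,2t]$ such that $x$ is hot just before $s$, and a particle counted by $n_{s-}(x)$ jumps or recovers at time $s$. An encounter that ends by time $2t$ ends with a tick. Given $K\in\N$ and $\ep\in(0,1)$, a tick is \textbf{bad} if either
\begin{enumerate}[label=(\roman*),nosep]
\item it ends an encounter and $n_{s-}(x)\ge K$, or
\item $n_{s-}(x)\le2K$, and it comes within time $2\ep$ of the previous tick at $x$ or of the start of its encounter.
\end{enumerate}

Call a jump \textbf{forbidden} if it leaves $B$, or if it starts or ends at a hot site. A path $w:[0,2t]\to B$ is \textbf{good} if
\begin{itemize}[nosep]
\item $w(0)$ is not hot at time $0$, and $w$ makes no forbidden jump;
\item $w$ spends time at most $K$ at sites from which some jump is forbidden;
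\item the graph of $w$ contains at most $K$ ticks, and none of them is bad.
\end{itemize}

\begin{lemma}\label{L:good}
There are $K$ and $\ep$ such that the event $\cE=\{W(\text{good paths})\ge e^{-K}|B|/2\}$ has probability at least $1-C/t$.
\end{lemma}

\begin{proof}
The number $T$ of ticks has compensator at most $(1+\nu)A$. An encounter ends at rate at most $1+\nu$, so the number of ticks of type (i) has compensator at most $(1+\nu)A/K$. For type (ii) the compensator is at most $4(1+\nu)K\ep(2T+|B|)$.

These counting processes have jumps of size at most $5^d$. By the usual exponential supermartingale, each exceeds twice its compensator plus $t$ with probability at most $e^{-ct}$. So by Lemma \ref{L:activity}, with probability at least $1-C/t$,
\begin{equation}\label{E:counts}
A+T\le Ct^d,\qquad\#\{\text{bad ticks}\}\le C(K^{-1}+K\ep)t^d+2t ,
\end{equation}
where $C$ does not depend on $K$ or $\ep$.

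Fix a trajectory satisfying \eqref{E:counts}. Start a walk from each site of $B$, suppress the forbidden jumps, and let $W'$ be the sum of the laws of these walks. The jump rates are symmetric, so $W'(w(s)=x)=1$ for all $x\in B$ and all $s$. Under $W'$, the time spent at sites with a forbidden jump therefore has integral at most $(2d+1)A+Ct\cdot t^{d-1}\le Ct^d$. By Markov's inequality, the paths that are not good have $W'$-measure at most
$$
3^d+2t+C(K^{-1}+K\ep)t^d .
$$
This is at most $|B|/2$ if we take $K$ large, then $\ep$ small, and then $t$ large. On paths with no forbidden jump, $dW/dW'$ is the exponential of minus the integrated rate of suppressed jumps. On good paths this is at least $e^{-K}$.
\end{proof}

\subsection{Rerouting the infection}

A good path may still meet infected particles. The next lemma removes these meetings at bounded cost.

\begin{lemma}\label{L:reroute}
There is $c>0$ such that for every path $w:[0,2t]\to B$ and every $k\ge0$,
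$$
\P(Z=k,\ w\text{ meets no infected particle in }[0,t])\ge c\,\P(Z=k,\ w\text{ is good}).
$$
\end{lemma}

\begin{proof}
Constants here may depend on $K$ and $\ep$. Condition on the initial state. A trajectory on $[0,2t]$ is a finite list of jumps and recoveries together with their times. With respect to Lebesgue measure on the times, it has density
\begin{equation}\label{E:density}
(2d)^{-\#\text{jumps}}\,\nu^{\#\text{recoveries}}\exp\Big(-\int_0^{2t}\big(|\mathbf S_s|+(1+\nu)|\mathbf I_s|\big)\,ds\Big).
\end{equation}

Suppose that $w$ is good. Consider the encounters $[\alpha,\beta)$ with $\alpha\le t$ that the graph of $w$ meets. During each, $w$ rests at the site $x$ of the encounter. These encounters have total length at most $K$, so they end before time $2t$. They contain at most $K$ ticks in total.

The count $n_s(x)$ decreases during an encounter only at ticks, one at a time, and $n_{\beta-}(x)<K$. So it is at most $2K$ throughout. Since no tick is bad, the ticks are separated from each other and from $\alpha$ by more than $2\ep$. Every jump or recovery in $(\alpha,\beta]$ that involves a site of $\Lambda_x$ is a tick.

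\textbf{Outlines.} A jump during one of these encounters is \emph{internal} if both its ends are in $\Lambda_x$. The \emph{outline} of the trajectory records the following data:
\begin{itemize}[nosep]
\item these encounters, their sites, and the configuration at the end of each;
\item every jump that is not internal, with its time and the set of particles infected at that time;
\item the time and the particle of every recovery;
\item for each internal jump that causes an infection, only its time and the set of newly infected particles.
\end{itemize}
The other internal jumps are omitted. The outline determines the status of every particle at all times. It also determines all positions, except those inside $\Lambda_x$ during an encounter. In particular it determines $Z$.

Let $F$ be the expression \eqref{E:density} without the factors for the omitted jumps. This is a function of the outline. Let $E$ be the set of outlines of trajectories for which $w$ is good and $Z=k$. Given an outline, there are at most $K$ internal jumps to specify. Each has at most $2K\cdot2d$ choices of particle and direction, and the omitted times range over a set of measure at most $K$. Hence
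\begin{equation}\label{E:outline}
\P(Z=k,\ w\text{ is good})\le C\int_EF ,
\end{equation}
where we sum over the discrete data and integrate over the recorded times.

\textbf{New trajectories.} Fix an outline in $E$ and one of its encounters. Call a configuration in $\Lambda_x$ \emph{tidy} if no infected particle is at $x$, and either all infected particles share one site or all susceptible particles are at $x$.

Since $d\ge2$, the cube $\Lambda_x$ remains connected when any one site is deleted. So from a tidy configuration we can bring the susceptible particles to $x$, and then the infected particles to a fixed neighbour of $x$. This takes at most $C$ internal jumps, which infect nobody and keep the infected particles off $x$. These jumps can be reversed. Thus any two tidy configurations with the same particles and statuses are joined in this way.

The configuration at time $\alpha$ is tidy, since the infection has just entered the cube at one boundary site. Each recorded event that involves the cube can be realized as a transition between tidy configurations, as follows. Unless stated otherwise, the susceptible particles wait at $x$, and the infected particles wait together at a site not involved in the event.
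\begin{itemize}[nosep]
\item An infected particle enters at $y$: first put at $y$ the particles it must infect.
\item A susceptible particle enters at $y$: if it must be infected on entry, first put all infected particles at $y$.
\item A particle exits from $y$: first put it at $y$. If it is infected, put all infected particles there.
\item An internal jump infects a set of particles: put this set and the infected particles on two adjacent sites other than $x$, and let one infected particle jump across.
\item A recovery needs no preparation.
\end{itemize}
We make the rearrangements after $\alpha$ and after each such event before $\beta$. The inserted jumps take place at arbitrary increasing times in the following interval of length $\ep$.

It remains to match the recorded configuration at time $\beta$. If the encounter ends with an exit, the original configuration just before $\beta$ is tidy and is determined by the outline, so we use it. If it ends with a recovery, we perform the recovery at time $\beta-\ep$ instead. We then use $(\beta-\ep,\beta)$ to move the susceptible particles to their recorded positions.

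Do this in every encounter, choosing the list of inserted jumps as a function of the discrete data of the outline. The result is a legal trajectory with the same infection times and with $Z=k$. In it, $w$ meets no infected particle up to time $t$. Its density is at least $cF$, and the inserted times range over a set of volume at least $c$.

In the new trajectory the encounters of $w$ are unchanged, except that those ending with a recovery are shortened by exactly $\ep$. So the outline and the inserted times can be read off from it. The construction is therefore injective, and it preserves Lebesgue measure because it only permutes and translates time coordinates. The new trajectories have total probability at least $c\int_EF$. Together with \eqref{E:outline}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:herd}]
Add a particle whose path stays in $B$ and avoids the infection up to time $t$. This raises $Z$ by exactly one. By the Mecke formula and Lemmas \ref{L:reroute} and \ref{L:good}, there is $\de>0$ such that
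\begin{align*}
(k+1)\,\P(Z=k+1)&\ge c\mu\int\P(Z=k,\ w\text{ is good})\,W(dw)\\
&\ge4\de t^d\,\P(Z=k,\ \cE).
\end{align*}
Summing, we find that $\P(Z\le k)\le\P(\cE^c)+\frac12\P(Z\le k+1)$ whenever $k+1\le2\de t^d$. Iterating this from $k=\lfloor\de t^d\rfloor$ gives
$$
\P(Z\le\de t^d)\le2\P(\cE^c)+2^{-\lfloor\de t^d\rfloor}\le C/t ,
$$
as required.
\end{proof}

\end{document}
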